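\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fq}{\mathfrak{q}}

\begin{document}

\title[A gap for flat multiplicities]
{A Gap for Flat Multiplicities and the Singularities of Chow Semistable Varieties}
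\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the flat multiplicities of $\Q$-Gorenstein singularities which are not semi-log-canonical are bounded away from $1$ in each dimension. This restricts the singularities of Chow semistable varieties in a single projective embedding.
\end{abstract}

\maketitle

\section{Introduction}

The constructions of $\overline{M}_g$ by Geometric Invariant Theory (\cite{Mum77}, \cite{Gie82}) use one projective embedding. They start from a numerical statement: a Chow semistable curve $C\subset\PP^N$ without embedded points and with $\deg C<\frac87(N+1)$ has only nodes \cite[Proposition 3.1]{Mum77}. It is essential that the constant exceeds $1$, since for pluricanonical curves the ratio $\deg C/(N+1)$ only tends to $1$ from above.

To treat higher dimensions, Mumford attached to an $n$-dimensional local ring $R$ its \textit{flat multiplicities}
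\[
e_r(R):=\sup_J\frac{e(J)}{(n+r)!\,\ell(R[[t_1,\dots,t_r]]/J)}\ \ge 1 .
\]
Here $J$ runs over the proper ideals of finite colength and $e(J)$ is the Hilbert--Samuel multiplicity. The ring is called \textit{semistable} if $e_1(R)=1$. Shah \cite{Sha81} studied the two-dimensional case. For $\Q$-Gorenstein varieties which are $S_2$ and Gorenstein in codimension one, Odaka \cite{Oda13} proved that asymptotic Chow semistability implies semi-log-canonicity. Ma and Smirnov \cite{MS25} obtained the same conclusion from the local hypothesis $\lim_r e_r(R)=1$.

These two theorems require either all large powers of the polarization or an exact equality. They do not apply to a fixed GIT quotient, and the Chow semistable limits of a family need not stabilize as the power grows \cite{WX14}. What has been missing is a counterpart of the constant $\frac87$. In this paper we show that one exists in every dimension.

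We call a scheme \textit{pure} if it is equidimensional and has no embedded points. For a reduced pure scheme $X$, let $X^\nu$ be the normalization and $D$ the reduced divisor lying over the non-normal points of codimension one.

\begin{Def}\label{bad}
Let $X$ be a pure scheme of finite type over $\C$, of dimension $n\ge2$. A closed point $p\in X$ is \textit{bad} in each of the following cases.
\begin{enumerate}
\item[(B1)] $\cO_{X,p}$ is not reduced.
\item[(B2)] $\cO_{X,p}$ is reduced, but is neither regular nor nodal at some prime of height one.
\item[(B3)] Neither (B1) nor (B2) holds, and there is a point over $p$ at which $K_{X^\nu}+D$ is $\Q$-Cartier and $(X^\nu,D)$ is not log canonical. If $n=2$, we omit the $\Q$-Cartier requirement.
\end{enumerate}
\end{Def}

For the varieties considered in the two theorems above, the bad points are exactly those which are not semi-log-canonical. Our main result is as follows.

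\begin{Thm}\label{main}
For each $n\ge2$ there are $\epsilon=\epsilon(n)>0$ and $s=s(n)\in\mathbb{Z}_{>0}$ such that the local ring $(R,\m)$ of any $n$-dimensional bad point has the following properties.

{\rm (i)} There is an ideal $J=\bigoplus_jJ_jt^j$ of $R[t]$ with $(\m,t)^s\subset J\subset(\m,t)$ and
\[
e(J)>(1+\epsilon)\,(n+1)!\,\ell(R[t]/J).
\]

{\rm (ii)} $e_r(R)>1+\epsilon$ for every $r\ge1$.
\end{Thm}

No bound is imposed on the multiplicity, the embedding dimension or the Cartier index, and $R$ need not be Cohen--Macaulay. As far as we know, the theorem is new even for normal surfaces. It has the following global consequence.

\begin{Thm}\label{chow}
Let $X\subset\PP^N$ be a pure closed subscheme of dimension $n\ge2$ which is Chow semistable and satisfies
\[
\deg X\le(1+\epsilon(n))\,n!\,(N+1).
\]
Then no point at which the Seshadri constant of $\cO_X(1)$ exceeds $s(n)$ is bad.
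\end{Thm}

For any polarized variety, the embeddings by all large powers satisfy the degree condition, and hence so do their degenerations in $\PP^N$. Since an ample and globally generated line bundle has Seshadri constants at least $1$, we also obtain

\begin{Cor}
Let $H$ be an ample and globally generated line bundle on a pure projective scheme $X$ of dimension $n\ge2$. Suppose that for one integer $k>s(n)$ with $k^n(H^n)\le(1+\epsilon(n))\,n!\,h^0(kH)$, the system $|kH|$ gives a Chow semistable embedding. Then $X$ has no bad points.
\end{Cor}

We add some remarks on the scope of these results. The Seshadri condition cannot be dropped. The tangent developable of the rational normal curve in $\PP^g$ ($g\ge3$) has degree $2g-2$ and a cuspidal edge. It is nevertheless Chow semistable by \cite{Kem78}, being invariant under an irreducible action of $\mathrm{SL}_2$. Our constants are not effective. For $n\ge3$, at points where $K_{X^\nu}+D$ is not $\Q$-Cartier, we only exclude (B1) and (B2). We claim no gap for the unstable singularities which are log canonical.

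The difficulty is that the known destabilizing ideals work only in an asymptotic range which depends on the singularity. For example, take four distinct points of $\PP^1$, put $L=P_0+\frac1r(P_1+P_2+P_3)$ with $r\ge4$, and consider $\bigoplus_jH^0(\PP^1,\lfloor jL\rfloor)$. This is a rational quadruple point which is not log canonical, and its log canonical model is given by the grading. Yet in degrees below $r$ it coincides with a polynomial ring.

The proof goes by contradiction. From a sequence of counterexamples we form a limit ring, which is in general not normal and which we do not know to be $\Q$-Gorenstein. The log canonical models produce pluricanonical forms of bounded degree whose poles are worse than logarithmic, and these survive in the limit. We show that such a form destabilizes the limit ring, and we carry the destabilizing ideal back to the sequence.

The use of the negative log discrepancies on the log canonical model to prove instability is due to Odaka \cite{Oda13}. Rational powers of ideals and their Hilbert series are used in this context in \cite{MS25}. Our limit is a variant of the generic limits of \cite{dFM09} and \cite{dFEM11}, where the ambient singularities are bounded; ultrapowers of a fixed ring are applied to Lech's inequality in \cite{CL26}. Other sources are indicated where they are used.

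Section \ref{prelim} collects preliminaries. Section \ref{theta} introduces the invariant which detects instability, and Section \ref{complete} applies it to complete local rings. Section \ref{bounded} constructs the forms of bounded degree. Theorems \ref{main} and \ref{chow} are proved in Sections \ref{limit} and \ref{global}.

\subsection*{Conventions}
We fix $n\ge2$. The field $\Bbbk$ is uncountable, algebraically closed and of characteristic $0$. A \textit{germ} is a pure $n$-dimensional local $\Bbbk$-algebra with residue field $\Bbbk$, which is either complete Noetherian, or the henselization of a scheme of finite type at a closed point. In the second case we call it \textit{algebraic}. Finitely many data on an algebraic germ are defined on an affine \'etale neighborhood, so theorems on varieties apply to them. On complete germs, differential forms are the continuous ones (cf.\ \cite[Appendix A]{dFEM11}).

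\section{Preliminaries}\label{prelim}

\subsection{Filtrations by parameters}
Let $R$ be a germ and $g=(g_1,\dots,g_n)$ a system of parameters. Let $S_g$ be the ring of formal, respectively algebraic, power series in $g$, with its order function $\ord$. Then $R$ is finite and torsion free over $S_g$, of rank $e=e(g)$. If $h\in R$ has characteristic polynomial $T^e+a_1T^{e-1}+\dots+a_e$, put
\[
\nu_g(h):=\min_j\frac{\ord a_j}{j}\in\frac1{e!}\mathbb{Z}\cup\{\infty\}.
\]
By the Newton polygon, $\nu_g$ is the minimum of the extensions of $\ord$ to the components of $R_{\rm red}$. These are the Rees valuations of $(g)$, normalized to take the value $1$ on $(g)$. Thus $F_g^\lambda:=\{\nu_g\ge\lambda\}$ is the filtration by integral closures of rational powers of $(g)$. Its colengths $\ell_g(\lambda):=\ell(R/F_g^\lambda)$ satisfy
\begin{equation}\label{crude}
\ell_g(\lambda)\le e\,(e\lambda+1)^n\qquad(\lambda\ge0).
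\end{equation}
Indeed, on a linear complement of $F_g^\lambda$, the coefficients of $a_1,\dots,a_e$ in degrees below $e\lambda$ are homogeneous polynomial functions with no nontrivial common zero. For $\tau>0$ put
\[
\chi_g(\tau):=\tau^{n+1}\int_0^\infty \exp(-\tau\lambda)\,\ell_g(\lambda)\,d\lambda
=\tau^n\sum_\mu\exp(-\tau\mu)\dim\gr_{F_g}^\mu R .
\]
For $r,N\in\mathbb{Z}_{>0}$ and $\sigma\in\Q_{>0}$, consider the ideal
\[
J_g(r,\sigma,N):=\sum_{j\ge0}F_g^{\sigma-j/N}\,(t_1,\dots,t_r)^j\subset R[t_1,\dots,t_r].
\]
The next lemma is a form of the exponential bound of \cite{MS25}.

\begin{Lem}\label{laplace}
The ideal $J_g(r,\sigma,N)$ has multiplicity at least $e(g)N^r\sigma^{n+r}$ and colength $\sum_j\binom{j+r-1}{r-1}\ell_g(\sigma-j/N)$. If $\chi_g(\tau)<C$ for some $\tau$, then for each $r$ there are $\sigma,N$ for which this colength is less than $CN^r\sigma^{n+r}/(n+r)!$.
\end{Lem}

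\begin{proof}
The colength is clear. For divisible $k$, the $k$-th power of the ideal is integral over $(g,t_1^N,\dots,t_r^N)^{k\sigma}$, which bounds the multiplicity. As $N\to\infty$, the colength divided by $N^r$ tends to the continuous function
\[
L(\sigma)=\int_0^\sigma\frac{u^{r-1}}{(r-1)!}\,\ell_g(\sigma-u)\,du .
\]
The Laplace transform of $L$ is $\chi_g(\tau)/\tau^{n+r+1}$, and that of $C\sigma^{n+r}/(n+r)!$ is $C/\tau^{n+r+1}$. Hence $L(\sigma)<C\sigma^{n+r}/(n+r)!$ for some rational $\sigma>0$.
\end{proof}

\subsection{Degree functions and differential forms}
Let $V$ be the spectrum of a normal germ, or a finite disjoint union of such. Let $\fa$ be an ideal of finite colength, possibly trivial on some components. For a prime divisor $G$, write $e(\fa;G)$ for the multiplicity of $\fa\cO_G$, and extend linearly in $G$. By \cite{Ree61}, the Rees valuations $w$ of $\fa$ carry positive weights $d_w$ such that, with the notation $\int_\fa\varphi(w):=\sum_wd_w\varphi(w)$,
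\begin{equation}\label{rees}
\int_\fa w(h)=e(\fa;\dv h),\qquad \int_\fa w(\fa)=e(\fa)
\end{equation}
for every invertible rational function $h$.

For a rational $q$-canonical form $\eta\ne0$ and a prime divisor $E$ over $V$, put $A_\eta(\ord_E):=1+\frac1q\ord_E(\eta)$, and extend homogeneously to multiples of $\ord_E$. This quantity is invariant under finite extensions of the function field. Writing $dh=dh_1\wedge\dots\wedge dh_n$, we have $A_{dh}(w)\ge\sum_jw(h_j)$. If $g$ is a system of parameters, $A_{dg}(w)$ is the log discrepancy of the restriction of $w$ to the regular ring $S_g$. It is therefore positive, and it equals $n\,w(g)$ when $w$ is a Rees valuation of $(g)$. Here $w(g)=\min_jw(g_j)$. Since the log canonical threshold of $a\in S_g$ is at least $1/\ord a$,
\begin{equation}\label{izumi}
w(a)\le\ord(a)\,A_{dg}(w).
\end{equation}

Now let $R$ be a reduced germ. We call $z\in R$ \textit{primitive} for $g$ if its characteristic polynomial $f$ has discriminant $\Delta\neq0$. Then $T=S_g[z]$ is a hypersurface with normalization $R^\nu$, the derivative $f_z$ divides $\Delta$ in $T$, and $f_zR^\nu\subset T$. The divisor of $dg/f_z$ on $\Spec R^\nu$ is minus the conductor divisor of $T$. Since $T\subset R$,
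\begin{equation}\label{cond}
\dv(dg/f_z)+D\le0 .
\end{equation}

\subsection{Results that we quote}\label{quote}
\begin{enumerate}
\item[(a)] (\cite[Theorem 1.1]{OX12}.) Let $V$ be a normal variety and $D$ a reduced divisor with $K_V+D$ $\Q$-Cartier. There is a projective birational morphism $Y_0\to V$, the \textit{log canonical model}, such that $(Y_0,\Sigma_0)$ is log canonical and $K_{Y_0}+\Sigma_0$ is ample over $V$. Here $\Sigma_0$ is the strict transform of $D$ plus the reduced exceptional divisor. For surfaces the $\Q$-Cartier assumption is unnecessary, and a numerically log canonical pair is log canonical \cite{Fuj12}.
\item[(b)] (\cite[Theorem 1.3]{HMX14}.) There is $m=m(n)$ such that $|\lfloor m(K_F+B)\rfloor|$ is birational for every projective log canonical pair $(F,B)$ of dimension less than $n$ with $K_F+B$ big and coefficients in $\{1-\frac1j\mid j\ge1\}\cup\{1\}$.
\item[(c)] (\cite[Theorem 1.1(c)]{HH02}.) Let $T$ be a reduced equidimensional affine $\C$-algebra with Jacobian ideal $\mathrm{Jac}$. If all associated primes of an ideal $I$ have height one, then $\mathrm{Jac}^{k+1}I^{(k)}\subset I^k$ for all $k\ge1$.
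\item[(d)] (\cite{Cut14}.) For a graded family $(I_k)$ of ideals of finite colength in a reduced complete local ring $O$ of dimension $h\ge1$, the limits of $h!\,\ell(O/I_k)/k^h$ and of $e(I_k)/k^h$ exist and are equal.
\end{enumerate}
Relative Kawamata--Viehweg vanishing and the subadditivity of multiplier ideals hold on resolutions of complete germs as well (\cite{Mur21}, \cite[Appendix]{JM12}). Together with Castelnuovo--Mumford regularity, vanishing gives the following, as in \cite[Chapter 11]{Laz04}.
\begin{enumerate}
\item[(e)] On a projective resolution $Y$ of a normal germ there is an effective divisor $G_Y$ such that $\cO_Y(L-G_Y)\otimes\mathcal{J}(\|L\|)$ is globally generated for every divisor $L$, and $\cO_Y(L-G_Y)$ is globally generated for every relatively nef $L$.
\end{enumerate}
One takes $-G_Y\sim K_Y+(n+1)H$ with $H$ very ample. This is possible because $Y$ is birational over an affine scheme.

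\section{The discriminant coefficient}\label{theta}

In this section and the next, $(R,\m)$ is a reduced complete germ. For a system of parameters $g$, the module $R$ is free over $S_g$ in codimension one. The discriminant of its trace form therefore defines an element $\Disc(R/S_g)\in S_g$, up to a unit.

\begin{Def}
For an $\m$-primary ideal $I$ with minimal reduction $g$, put
\[
\Theta(I):=n\,e(I)-\ord\Disc(R/S_g).
\]
\end{Def}

Proposition \ref{formula} shows that the choice of $g$ is irrelevant. The invariant plays the part of the S-coefficient of \cite{Oda13} and of the second coefficient studied in \cite{MS25}.

\subsection{$\Theta$ as a first order coefficient}

\begin{Prop}\label{expansion}
As $\tau\to0$, we have $\chi_g(\tau)=e(g)+\frac12\Theta((g))\,\tau+O(\tau^2)$.
\end{Prop}

\begin{proof}
Put $N=e(g)!$ and let $u$ be a variable of degree $-1/N$. Consider the graded rings
\[
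\mathcal{S}=S_g[u,\,g_1u^{-N},\dots,g_nu^{-N}]\ \subset\ \mathcal{R}=\bigoplus_{\lambda\in\frac1N\mathbb{Z}}F_g^\lambda\,u^{-N\lambda}.
\]
The ring $\mathcal{S}$ is regular with a unique maximal homogeneous ideal, and $\mathcal{S}/u$ is a polynomial ring in $n$ variables of degree one. The ring $\mathcal{R}$ is reduced, torsion free and integral over $\mathcal{S}$, of rank $e(g)$. So it is finite over $\mathcal{S}$. Moreover $\mathcal{R}/u=\gr_{F_g}R$.

Take a finite graded free resolution of $\mathcal{R}$, with generators in degrees $\beta_l$, counted with alternating signs. Reducing modulo $u$, we get
\[
\chi_g(\tau)=\frac{\tau^n\sum_l\pm\exp(-\tau\beta_l)}{(1-\exp(-\tau))^n}
=e(g)+\Bigl(\frac n2e(g)-\beta\Bigr)\tau+O(\tau^2),
\]
where $\beta=\sum_l\pm\beta_l$. The determinant of $\mathcal{R}$ is $\mathcal{S}(-\beta)$, so the discriminant of $\mathcal{R}/\mathcal{S}$ is homogeneous of degree $2\beta$. Inverting $u$ shows that it is $\Disc(R/S_g)\,u^{-2N\beta}$, up to a unit of $S_g$.

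Since $\nu_g(h^k)=k\nu_g(h)$, the ring $\mathcal{R}/u$ is reduced. Thus $\mathcal{R}$ is \'etale over the generic point of $u=0$, and the discriminant is not divisible by $u$. This means that $\ord\Disc(R/S_g)=2\beta$.
\end{proof}

\subsection{$\Theta$ and differential forms}
Let $\fa\subset R^\nu$ have finite colength, and let $\eta$ be a rational $q$-canonical form, nonzero on each component. Put
\[
\Theta_D(\fa):=\int_\fa A_\eta(w)-e\bigl(\fa;\tfrac1q\dv\eta+D\bigr).
\]
By \eqref{rees}, this is independent of $\eta$ and $q$.

For a height one prime $P$ at which $R$ is not normal, let $\delta_P$ be the length of $R^\nu_P/R_P$. Let $b_P$ be the number of geometric branches, that is, the sum of the residue degrees of the primes over $P$. Then $\delta_P\ge\max(1,b_P-1)$. Hence $2\delta_P\ge b_P$, with equality exactly when $\delta_P=1$ and $b_P=2$, which is the case of a node.

\begin{Prop}\label{formula}
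$\Theta(I)=\Theta_D(IR^\nu)-\sum_P(2\delta_P-b_P)\,e(I;R/P)$.
\end{Prop}

\begin{proof}
If a prime divisor $G$ maps with degree $k$ onto the zero set of a prime element $\varpi\in S_g$, then $e(I;G)=k\ord\varpi$. The discriminant of $R^\nu$ is the norm of the different $\dv(dg)$. Passing to the sublattice $R$ multiplies it by the square of the index. Hence
\[
\ord\Disc(R/S_g)=e(I;\dv dg)+2\sum_P\delta_P\,e(I;R/P).
\]
It remains to use $\int_IA_{dg}(w)=n\,e(I)$ and $e(I;D)=\sum_Pb_P\,e(I;R/P)$.
\end{proof}

\section{Complete local case}\label{complete}

The following criterion needs no $\Q$-Gorenstein or $S_2$ hypothesis, which is why it can be applied to limits.

\begin{Thm}\label{qual}
Suppose that $\Theta(I)\ge0$ for every $\m$-primary ideal $I$. Then the following hold.

{\rm (i)} $R$ is regular or nodal at every prime of height one.

{\rm (ii)} Let $V$ be a component of $\Spec R^\nu$ and $\eta$ a nonzero section of $\cO_V(q(K_V+D))$. Then $A_\eta(v)\ge0$ for every divisorial valuation $v$ centered at the closed point of $V$.
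\end{Thm}

We first descend ideals from $R^\nu$ to $R$. Let $\fc$ be the conductor ideal.

\begin{Lem}\label{descent}
Let $\fa\subset R^\nu$ have finite colength, with $\fc\fa\ne R$. Let $\fq\subset\fa\cap R$ be $\m$-primary, and put $I_k:=\fc\fa^k+\fq^k\subset R$. Then
\[
\lim_{k\to\infty}\frac{\Theta(I_k)}{k^{n-1}}=\Theta_D(\fa)-\sum_P(2\delta_P-b_P)\,e(\fq;R/P).
\]
\end{Lem}

\begin{proof}
Since $\fc\subset P$, we have $e(I_k;R/P)=k^{n-1}e(\fq;R/P)$. By Proposition \ref{formula}, it suffices to show that $\Theta_D(I_kR^\nu)/k^{n-1}\to\Theta_D(\fa)$.

Let $\pi\colon Y\to\Spec R^\nu$ be a projective log resolution of $\fa$, $\fq$ and $\fc$. Let $\Sigma$ be the strict transform of $D$ plus the reduced exceptional divisor. Let $\fb$ be one of the ideals $\fa$, $I_kR^\nu$. On $Y$ it is generated by monomials in the equations of $\Sigma$, so its Rees valuations are log canonical places of $(Y,\Sigma)$. Thus, for $G=\dv_Y\omega+\Sigma$ with $\omega$ a rational $n$-form,
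\[
\Theta_D(\fb)=\int_\fb w(G)-e(\fb;\pi_*G).
\]
By \eqref{rees}, the right side depends only on the linear equivalence class of $G$. Write $G\sim H_1-H_2$, where the $H_j$ are very general members of free linear systems. They contain no component of $\Sigma$ and no center of the countably many valuations involved. Hence $\Theta_D(\fb)=e(\fb;\pi_*H_2-\pi_*H_1)$ for all these $\fb$ at once.

It remains to show that $e(I_k;H)/k^{n-1}\to e(\fa;H)$ for a prime divisor $H$ which is not a component of $D$. Choose $c\in\fc$ nonzero in $O=\cO_H$. Then
\[
\ell(O/\fa^kO)\le\ell(O/I_kO)\le\ell(O/\fa^kO)+\ell\bigl(O/(cO+\fq^kO)\bigr),
\]
and the last term grows at most like $k^{n-2}$. The $I_kO$ form a graded family, so \ref{quote}(d) gives the claim.
\end{proof}

Next we concentrate the Rees valuations of an ideal at a given divisor. The following is a local relative of Trusiani's special Fujita approximations \cite{Tru26}. We give a direct proof.

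\begin{Lem}\label{concentrate}
Let $V=\Spec O$ be a normal complete germ and $v=\ord_E$ a divisorial valuation centered at the closed point. Put $\fa_k=\{h\in O\mid v(h)\ge k\}$ and $\vol(v)=\lim e(\fa_k)/k^n$. For every rational $q$-canonical form $\eta\ne0$,
\[
\limsup_{k\to\infty}\ k^{1-n}\int_{\fa_k}A_\eta(w)\le\vol(v)\,A_\eta(v).
\]
\end{Lem}

\begin{proof}
Put $\zeta(w):=\inf_kw(\fa_k)/k=\lim_kw(\fa_k)/k$. For $0\ne\gamma\in O$, put
\[
\psi_\gamma(w):=w(\gamma)-v(\gamma)\zeta(w).
\]
This is nonnegative because $\gamma\in\fa_{v(\gamma)}$.

\textit{Step 1. There is $\gamma_0$ such that, for all large $k$ and all $w$,}
\begin{equation}\label{approx}
0\le w(\fa_k)-k\zeta(w)\le\psi_{\gamma_0}(w).
\end{equation}
Take a projective resolution $Y$ containing $E$, and $G_Y$ as in \ref{quote}(e). Choose $\gamma_0\in H^0(-G_Y)$ with $v(\gamma_0)=v(G_Y)$, and put $j=k-v(\gamma_0)$. By subadditivity, the base ideal of $|{-ljE}|$ lies in $\mathcal{J}(\|{-jE}\|)^l$ for all $l$. Hence $w(\mathcal{J}(\|{-jE}\|))\le j\zeta(w)-jw(E)$. The sheaf $\cO_Y(-jE-G_Y)\otimes\mathcal{J}(\|{-jE}\|)$ is generated by elements of $\fa_k$. So $w(\fa_k)\le j\zeta(w)+w(G_Y)\le j\zeta(w)+w(\gamma_0)$, which is \eqref{approx}.

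\textit{Step 2. For every $\gamma$, we have $k^{1-n}\int_{\fa_k}w(\gamma)\to v(\gamma)\vol(v)$.}
Suppose first that $\dv\gamma$ is reduced, so that $O/\gamma$ is reduced. By \eqref{rees} and \ref{quote}(d), the limit exists and equals that of $(n-1)!\,k^{1-n}\ell(O/(\fa_k,\gamma))$. We have
\[
\ell(O/(\fa_k,\gamma))=\ell(O/\fa_k)-\ell(O/\fa_{k-v(\gamma)}),
\]
and summing over $k$ identifies the limit.

In general, write $\dv\gamma=\sum G_l$ with prime divisors $G_l$, repetitions allowed. By Bertini's theorem for a pencil with fixed part $G_l$, there are $\gamma_l$ with reduced divisors $G_l+G_l'$ such that $\sum G'_l$ is reduced too. Apply the first case to the $\gamma_l$ and to $\gamma^{-1}\prod\gamma_l$.

Integrating \eqref{approx} now gives $e(\fa_k)-(k-v(\gamma_0))\int_{\fa_k}\zeta\le O(k^{n-1})$ and $k\int_{\fa_k}\zeta\le e(\fa_k)$. Therefore
\begin{equation}\label{small}
k^{1-n}\int_{\fa_k}\zeta\to\vol(v),\qquad k^{1-n}\int_{\fa_k}\psi_\gamma\to0\quad\text{for every }\gamma .
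\end{equation}

\textit{Step 3.} Fix $0\neq\gamma\in O$ with $\dv\gamma\ge\dv\eta$. Let $g$ be a minimal reduction of $\fa_k$. Then $u=\gamma\,(dg)^q/\eta$ lies in $O$, and
\[
v(u)\ge v(\gamma)+q\bigl(nk-A_\eta(v)\bigr).
\]
For a Rees valuation $w$ of $\fa_k$, we have $w(u)=w(\gamma)+q(n\,w(\fa_k)-A_\eta(w))$. The inequality $\psi_u(w)\ge0$ and \eqref{approx} yield
\[
A_\eta(w)\le A_\eta(v)\zeta(w)+\tfrac1q\psi_\gamma(w)+n\,\psi_{\gamma_0}(w).
\]
We integrate and apply \eqref{small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{qual}]
If (i) fails, Lemma \ref{descent} with $\fa=R^\nu$ and $\fq=\m$ gives $\Theta(I_k)<0$ for large $k$.

Suppose that (ii) fails for $\eta$ and $v$. We have $\vol(v)>0$ by Izumi's theorem \cite{Ree89}. By Lemma \ref{concentrate}, some $\fa_k$ satisfies $\int_{\fa_k}A_\eta<0$. Let $\fa$ be $\fa_k$ on $V$ and trivial on the other components. Since $\frac1q\dv\eta+D\ge0$ on $V$, we get $\Theta_D(\fa)<0$. Lemma \ref{descent} again produces an ideal with $\Theta<0$.
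\end{proof}

\section{Pluricanonical forms of bounded degree}\label{bounded}

In this section, $R$ is a reduced algebraic germ over $\C$ of type (B3). We fix a system of parameters $x$ with $e(x)=d$ and a primitive element $z$ whose discriminant satisfies $\ord\Delta\le c$, where $c\ge1$ is an integer. Let $V$ be a component of $\Spec R^\nu$ as in (B3). If $n=2$, pullbacks of divisors are taken in Mumford's numerical sense; they preserve effectivity.

\begin{Prop}\label{witness}
There are integers $q,M$, depending only on $n,d,c$, with the following property. There are a nonzero section $\eta$ of $\cO_V(q(K_V+D))$ and a divisorial valuation $w$ centered at the closed point such that
\[
A_\eta(w)<0\qquad\text{and}\qquad w(\Delta)\le M\,w(x).
\]
\end{Prop}

The log discrepancy of $(V,D)$ is $A(w)=A_\omega(w)-w(\dv\omega+D)$, for any rational $n$-form $\omega\ne0$. Taking $\omega=dx$ and $\omega=dx/f_z$, and using \eqref{cond}, we find
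\begin{equation}\label{sandwich}
A_{dx}(w)-w(\Delta)\le A(w)\le A_{dx}(w).
\end{equation}
Let $(Y_0,\Sigma_0)$ be the log canonical model, and put $Z:=-\sum_EA(\ord_E)E$, where $E$ runs over its exceptional divisors. Then $-Z\equiv K_{Y_0}+\Sigma_0$ over $V$. The negativity lemma gives $Z\ge0$, and $Z\ne0$ because $(V,D)$ is not log canonical. On a log resolution $\pi\colon Y\to V$ dominating $Y_0$, we keep the letter $Z$ for the pullback and put $\Gamma:=K_Y-\pi^*(K_V+D)$.

\subsection{A lower bound for $Z$}

\begin{Lem}\label{lelong}
There is a rational number $\kappa=\kappa(n,d)\in(0,1]$ such that $w_0(Z)\ge\kappa\,w_0(x)$ for some Rees valuation $w_0$ of $(x)\cO_V$.
\end{Lem}

\begin{proof}
Choose a component $E$ of $Z$ on $Y_0$, with coefficient $a>0$, and view it on $Y$. Let $\xi\in V$ be the generic point of its center, of codimension $h\ge2$. For an integer $\lambda>a$, put
\[
\mu=\lambda/a-1,\qquad L_\lambda=\lceil\Gamma-\mu Z\rceil+E .
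\]
The coefficient of $E$ in $L_\lambda$ is $-\lambda$, and the sections of $L_\lambda$ are regular functions on $V$. By Kawamata--Viehweg vanishing, $H^0(Y,L_\lambda)\to H^0(E,L_\lambda|_E)$ is surjective.

Let $F$ be a component of the geometric fiber of $E$ over $\xi$; it has dimension $h-1$. Put $P=-Z|_F$. Then $L_\lambda|_F$ is numerically $K_F+\mu P$ plus a simple normal crossing boundary with coefficients less than $1$. By adjunction on $(Y_0,\Sigma_0)$, the class $P$ is the pullback of the ample log canonical class of a pair as in \ref{quote}(b). Hence $(P^{h-1})\ge m^{1-h}$, and the Seshadri constant of $P$ at a general point is at least $1/m$. We draw two conclusions.

First, the surjectivity above and Riemann--Roch show that the ideal $\{\ord_E\ge\lambda\}$ of $\cO_{V,\xi}$ has colength at least
\[
\frac{(P^{h-1})}{a^{h-1}}\cdot\frac{\lambda^h}{h!}+o(\lambda^h).
\]
This ideal contains $\m_\xi^\lambda$, and $\cO_{V,\xi}$ has multiplicity at most $d$. So $(ma)^{h-1}\ge1/d$, and in particular $a\ge1/(md)$.

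Second, take $\lambda=\lfloor(nm+1)a\rfloor+1$, so that $\mu>nm$. Then $\mu P$ has Seshadri constant greater than $\dim F+1$ at a general point. By vanishing, $L_\lambda|_F$ separates $1$-jets there (cf.\ \cite[5.1.17]{Laz04}). Lifting sections, we find $u_1,\dots,u_h\in\cO_V$ of order $\lambda$ along $E$ such that the restrictions of $u_2/u_1,\dots,u_h/u_1$ to $E$ are algebraically independent over $\C(\xi)$. Add functions $u_{h+1},\dots,u_n$ which restrict to a transcendence basis of $\C(\xi)$. The form $du/u_1^h$ has a simple pole along $E$. Hence
\[
A_{du}(\ord_E)=h\lambda\le Ca,\qquad C:=n(nm+1+md).
\]
The form $du$ is an $\cO_V$-linear combination of wedge products of differentials of generators of the maximal ideal $\m_V$. So $n$ general linear combinations $y$ of these generators satisfy $A_{dy}(\ord_E)\le Ca$. They also generate a reduction of $\m_V$.

By \ref{quote}(e), for divisible $k$ there is $\varphi\in H^0(-kZ)$ with $w(\varphi)=kw(Z)+O(1)$ for all Rees valuations $w$ of $(x)\cO_V$. The function $\varphi$ divides its norm $\Nm\varphi\in S_y$. By \eqref{izumi},
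\[
ka\le\ord_E(\Nm\varphi)\le Ca\cdot\ord(\Nm\varphi).
\]
On the other hand, by \eqref{rees},
\[
\ord(\Nm\varphi)=e(\m_V;\dv\varphi)\le e((x);\dv\varphi)=k\int_{(x)}w(Z)+O(1).
\]
Thus $\int_{(x)}w(Z)\ge1/C$, while $\int_{(x)}w(x)\le d$. We take $\kappa=1/(Cd)$.
\end{proof}

\subsection{Moving away from the discriminant}
The iteration below is modeled on the proofs of inversion of adjunction by Kawakita \cite{Kaw07} and Hacon \cite{Hac14}. In place of restriction to a divisor, we use a form of the summation formula for multiplier ideals (cf.\ \cite{Mus02}, \cite{Tak06}).

\begin{Lem}\label{iteration}
Put $\alpha=\kappa/(4c)$. There are $M=M(n,d,c)$ and a divisorial valuation $w$, centered at the closed point, with $0<w(\Delta)\le M\,w(x)$ and $A(w)\le-\alpha\,w(\Delta)$.
\end{Lem}

\begin{proof}
Define $t_0=0$ and $t_{j+1}=(1-2\alpha)t_j+1$. This sequence tends to $1/(2\alpha)$, so we can fix $l$ with $t_l>1/(4\alpha)=c/\kappa$. Put $N_l=c+1$ and $N_j=(N_{j+1}+n)/\alpha$ for $j<l$. Take an integer $M\ge cN_0$.

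Suppose that there is no $w$ as stated. If $w(\Delta)=0$, then $A(w)>0$ by \eqref{sandwich}. Hence
\begin{equation}\label{assume}
A(w)>-\alpha\,w(\Delta)\quad\text{whenever }w(\Delta)\le M\,w(x).
\end{equation}
We prove by induction on $j\le l$ that every divisorial valuation satisfies
\begin{equation}\label{ind}
w(\Delta)\ge\min\{t_j\,w(Z),\ N_j\,w(x)\}.
\end{equation}
For $j=l$ and $w=w_0$, this contradicts $w_0(\Delta)\le c\,w_0(x)$.

The case $j=0$ is trivial. Assume \eqref{ind} for some $j<l$. Choose $Y$ on which $(x)$ is invertible, with zero divisor $W$. Put $B_1=t_jZ$ and $B_2=N_jW$, and let $B$ be their coefficientwise minimum. After blowing up further, the divisors $B_1-B$ and $B_2-B$ have disjoint supports. We claim that
\[
w(\Delta)+A(w)>(1-\alpha)\,w(B)
\]
for every prime divisor on $Y$. If $w(\Delta)\le Mw(x)$, this follows from \eqref{assume} and \eqref{ind}. Otherwise \eqref{sandwich} and \eqref{izumi} give $w(\Delta)+A(w)\ge w(\Delta)/c>N_0w(x)\ge w(B)$.

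The claim says that $\Delta$ is a section of $L_0:=\lceil\Gamma-(1-\alpha)B\rceil$. Put
\begin{align*}
L_1&=\lceil\Gamma-(1-\alpha)B-(1-2\alpha)(B_1-B)\rceil,\\
L_2&=\lceil\Gamma-(1-\alpha)B-\alpha(B_2-B)\rceil,\\
L_3&=\lceil\Gamma-(1-2\alpha)B_1-\alpha B_2\rceil .
\end{align*}
By disjointness of the supports, the sequence
\[
0\to\cO_Y(L_3)\to\cO_Y(L_1)\oplus\cO_Y(L_2)\to\cO_Y(L_0)\to0
\]
is exact. As $-B_1$ and $-B_2$ are nef over $V$, we have $H^1(Y,L_3)=0$. Therefore $\Delta=u_1+u_2$ with $u_i\in H^0(L_i)\subset\cO_V$.

Along the prime divisors of $Y$, we have $w(u_1)+A(w)>(1-2\alpha)t_jw(Z)$. On the exceptional divisors of $Y_0$, we have $A(w)=-w(Z)$. So $\dv u_1\ge t_{j+1}Z$ on $Y_0$, and hence $w(u_1)\ge t_{j+1}w(Z)$ for all $w$.

Likewise $w(u_2)+A(w)>\alpha N_jw(x)$ along the prime divisors of $Y$. For the Rees valuations of $(x)$, we have $A(w)\le n\,w(x)$ by \eqref{sandwich}. So $w(u_2)\ge N_{j+1}w(x)$ for these valuations, and hence for all $w$. This proves \eqref{ind} for $j+1$.
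\end{proof}

\begin{proof}[Proof of Proposition \ref{witness}]
Take $w$ and $M$ from Lemma \ref{iteration}, and an integer $q>1/\alpha$. Choose a section of $\cO_V(-K_V-D)$ which generates it at the generic points of $\dv\Delta$, and let $\omega$ be the inverse rational form. Then $G:=-(\dv\omega+D)$ is effective and has no component in common with $\dv\Delta$. We have $A(w)=A_\omega(w)+w(G)$.

At the generic points of $G$, the hypersurface $T=S_x[z]$ is regular and agrees with $V$. Let $I\subset T$ be the ideal of functions vanishing along $qG$. Its symbolic power $I^{(k)}$ is the ideal of $kqG$. The divisor $\pi^*G$ is numerically trivial over $V$. So by \ref{quote}(e), for divisible $k$ there is $\varphi_k\in\cO_V$ with
\[
\dv\varphi_k\ge kqG,\qquad w(\varphi_k)=kq\,w(G)+O(1).
\]
Extend $\varphi_k$ by zero to $R^\nu$. Then $\Delta\varphi_k\in I^{(k)}$. Since $\Delta$ lies in the Jacobian ideal of $T$, \ref{quote}(c) gives $\Delta^{k+2}\varphi_k\in I^k$. Letting $k\to\infty$, we find $u\in I$ with $w(u)\le q\,w(G)+w(\Delta)$. The form $\eta=u\,\omega^q$ is a section of $\cO_V(q(K_V+D))$, and
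\[
A_\eta(w)\le A(w)+\tfrac1qw(\Delta)\le\bigl(\tfrac1q-\alpha\bigr)w(\Delta)<0 .\qedhere
\]
\end{proof}

\section{General case}\label{limit}

We prove Theorem \ref{main}. Henselization does not change ideals of finite colength, their multiplicities, or the conditions (B1)--(B3). So if the theorem is false, there are bad algebraic germs $(R_i,\m_i)$ such that (i) or (ii) fails for $R_i$ with $\epsilon=1/i$ and $s=i$. Fix a nonprincipal ultrafilter on the indices. Limits and the words ``almost all'' refer to it. Choose a minimal reduction of each $\m_i$, denoted $x$ for every $i$, and let $d_i$ be its multiplicity.

Suppose that $d_i\to\infty$. Then $J=(\m_i,t)$ satisfies (i) for almost all $i$. Also $\ell_x(\lambda)=1$ for $0<\lambda\le1$, so \eqref{crude} gives $\chi_x((n+2)\log d_i)=O((\log d_i)^n)$. This is less than $d_i/2$ for almost all $i$, and then Lemma \ref{laplace} gives $e_r(R_i)>2$ for all $r$. This is a contradiction. We may therefore assume that $d_i=d$ is constant.

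\subsection{The limit ring}
Let $\Bbbk$ be the ultrapower of $\C$. A sequence of algebraic power series in $x$ has a coefficientwise limit in $\Bbbk[[x]]$. Every element of $\Bbbk[[x]]$ is such a limit, as one sees by taking truncations of growing length. Define
\[
R_\infty:=\Bigl(\prod_iR_i\Bigr)\Big/\{(h_i)\mid\lim\nu_x(h_i)=\infty\},
\]
and write $\lim h_i$ for the class of $(h_i)$.

\begin{Lem}\label{limring}
$R_\infty$ is a reduced complete germ over $\Bbbk$. Let $g=\lim g_i$ be any system of parameters of $R_\infty$. Then there are integers $b$ and $e'\ge e(g)$ such that, for almost all $i$, $g_i$ is a system of parameters of $R_i$ with $e(g_i)=e'$ and $\m_i\subset F_{g_i}^{1/b}$. For each $\lambda$, we have $\ell_{g_i}(\lambda)=\ell_g(\lambda)$ for almost all $i$.
\end{Lem}

\begin{proof}
We have $\nu_x(ah)=\ord a+\nu_x(h)$ for $a\in S_x$, and $\nu_x(h^k)=k\nu_x(h)$. So $R_\infty$ is a reduced torsion free $\Bbbk[[x]]$-algebra. Each element satisfies a monic equation of degree $d$, namely the limit of the characteristic polynomials. By the primitive element theorem, the generic fiber of $R_\infty$ is an \'etale algebra of degree at most $d$. Hence $R_\infty$ is finite over $\Bbbk[[x]]$. Limits of elements of $\m_i$ are integral over $(x)$, so $R_\infty$ is local with residue field $\Bbbk$.

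Choose $b$ with $x_j^b\in(g)$ for all $j$. For almost all $i$, we have $(g_i)\subset\m_i$ and $x_j^b\in(g_i)+F_x^{b+1}$. Testing on local maps to discrete valuation rings, we see that $\m_i^b$ is integral over $(g_i)$. Thus $g_i$ is a system of parameters, $\nu_{g_i}\le\nu_x\le b\,\nu_{g_i}$, and $e(g_i)\le b^nd$. So $e(g_i)$ takes one value $e'$ for almost all $i$. The argument of the first paragraph gives $e(g)\le e'$.

For $h=\lim h_i$, we claim that $\nu_g(h)=\lim\nu_{g_i}(h_i)$. The inequality $\ge$ holds because $h$ satisfies the limit of the characteristic polynomials of the $h_i$. Conversely, lift the characteristic polynomial of $h$ to $S_{g_i}$. Its value at $h_i$ has order tending to infinity. If $\lim\nu_{g_i}(h_i)<\nu_g(h)$, its leading term has bounded order, strictly smaller than that of the other terms, which is absurd.

All these orders lie in a fixed discrete set. So $R_\infty/F_g^\lambda$ is the ultraproduct of the spaces $R_i/F_{g_i}^\lambda$, and the last assertion follows.
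\end{proof}

\begin{Lem}\label{semistable}
For every $g$ as above, $e'=e(g)$ and $\Theta((g))\ge0$.
\end{Lem}

\begin{proof}
Otherwise Proposition \ref{expansion} gives $\tau>0$ and $\theta<1$ with $\chi_g(\tau)<\theta e'$. On any bounded interval, the step functions $\ell_{g_i}$ and $\ell_g$ agree for almost all $i$, and \eqref{crude} bounds the tails uniformly. So $\chi_{g_i}(\tau)<\theta\,e(g_i)$ for almost all $i$. For these $i$, Lemma \ref{laplace} gives $e_r(R_i)>1/\theta$ for all $r$.

Next apply Lemma \ref{laplace} to $R_\infty$, with $r=1$ and $C=\theta e'$, and fix the resulting $\sigma,N$. For almost all $i$, the ideal $J_{g_i}(1,\sigma,N)$ has the same colength as $J_g(1,\sigma,N)$. Its multiplicity is at least $e'N\sigma^{n+1}$, and it contains $(\m_i,t)^s$ once $s\ge\sigma\max(b,N)$. So almost all $R_i$ satisfy both (i) and (ii) with fixed constants, contrary to their choice.
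\end{proof}

Thus $R_\infty$ satisfies both conclusions of Theorem \ref{qual}. Moreover, let $z=\lim z_i$ be primitive for $g$. Since $e'=e(g)$, the characteristic polynomials of the $z_i$ converge to that of $z$, and so $z_i$ is primitive for almost all $i$.

Fix such a $z$ for the parameters $x$, with discriminants $\Delta=\lim\Delta_i$. Then $\ord\Delta_i=\ord\Delta$ for almost all $i$. Call a sequence of rational functions $\varphi_i$ \textit{bounded} if $\Delta_i^k\varphi_i\in R_i$ for a fixed $k$ and almost all $i$. Put $\lim\varphi_i=\Delta^{-k}\lim(\Delta_i^k\varphi_i)$. Since $\Delta_iR_i^\nu\subset S_x[z_i]$, we can compute such limits in the basis $1,z_i,\dots,z_i^{d-1}$. They therefore commute with characteristic polynomials and with the derivations $\partial/\partial x_j$. In particular, a sequence in $R_i^\nu$ is bounded and has its limit in $R_\infty^\nu$.

\begin{Lem}\label{adapted}
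Let $Q$ be a height one prime of $R_\infty$. There are a system of parameters $g$ and a primitive element $z'$ for $g$ such that $T'=S_g[z']$ satisfies $T'_{Q\cap T'}=(R_\infty)_Q$.
\end{Lem}

\begin{proof}
By Theorem \ref{qual}(i), $(R_\infty)_Q$ has embedding dimension at most two. Choose a nonzerodivisor $g_1\in Q\setminus Q^{(2)}$ and extend it to $g$. The fiber of $R_\infty$ over the prime $(g_1)\subset S_g$ is a product of Artinian local algebras. The factor at $Q$ has principal maximal ideal, so it is generated by one unit, the characteristic being zero. After scaling, choose $z'\in R_\infty$ which maps to such a generator and to zero in the other factors. Adding a general constant multiple of $g_1z''$, with $z''$ primitive, makes $z'$ primitive. Now $Q$ is the only prime over $Q\cap T'$, and Nakayama's lemma gives the assertion.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
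Almost all $R_i$ are of the same type. We exclude each type in turn.

\textit{Type} (B1). Since $\Delta_i\ne0$, the ring $R_i$ is generically reduced. Being pure, it is reduced.

\textit{Type} (B2). Let $P_i$ be a height one prime at which $R_i$ is neither regular nor nodal, and write $P_i\cap S_x=(\varpi_i)$. Then $\varpi_i$ divides $\Delta_i$, so $\varpi=\lim\varpi_i$ is a nonzero nonunit. Let $P\subset R_\infty$ be the ideal of limits of elements of the $P_i$. Norms of elements of $P_i$ are divisible by $\varpi_i$. Hence every $a\in P\cap\Bbbk[[x]]$ satisfies $a^d=\Nm a\in(\varpi)$. By lying over, $P$ is contained in a height one prime $Q$.

Take $g,z'$ from Lemma \ref{adapted}, and let $f'=\lim f_i'$ be the equations of $T'$ and of $T_i'=S_{g_i}[z_i']$. A hypersurface is neither regular nor nodal at a height one prime exactly when the first partial derivatives and the $2\times2$ minors of the Hessian of its equation vanish there. If $T_i'$ were regular or nodal at $P_i\cap T_i'$, the finite birational extension $R_i$ would be so at $P_i$. Hence these derivatives and minors of $f_i'$ lie in $P_i$, and those of $f'$ lie in $Q$. This contradicts Theorem \ref{qual}(i).

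\textit{Type} (B3). Proposition \ref{witness} gives forms $\eta_i$ and valuations $w_i$, with $q$ and $M$ independent of $i$. Extend $\eta_i$ by zero to the other components. By \eqref{cond}, the function $U_i:=\Delta_i^q\,\eta_i/(dx)^q$ lies in $R_i^\nu$. Put
\[
U=\lim U_i,\qquad \eta=U\,(dx/\Delta)^q .
\]

We first check that $\eta$ is a section of $\cO(q(K+D))$ on $\Spec R_\infty^\nu$. Let $Q$ be a height one prime of $R_\infty$, and take $g,z',f'$ as above. By \eqref{cond}, we have $\eta_i=\psi_i\,(dg_i/\partial_{z'}f_i')^q$ with $\psi_i\in R_i^\nu$. The Jacobians $dg_i/dx$ converge to $dg/dx\ne0$. Hence $\eta=\psi\,(dg/\partial_{z'}f')^q$ with $\psi=\lim\psi_i\in R_\infty^\nu$. At $Q$, the rings $T'$ and $R_\infty$ agree and are regular or nodal. So the divisor of $dg/\partial_{z'}f'$ equals $-D$ over $Q$, as required.

Next we find a valuation at which $A_\eta$ is negative. Let $a_j=\lim a_{j,i}$ be the coefficients of the characteristic polynomials of $U$ and $U_i$. Let $v_i$ be the restriction of $w_i$ to $S_x$. By the Newton polygon, there is $j$ with $v_i(a_{j,i})\le j\,w_i(U_i)$, and we may take it independent of $i$. So $v=v_i$ satisfies
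\begin{equation}\label{base}
\frac{v(a_{j,i})}{jq}+A_{dx}(v)<v(\Delta_i)\le M\,v(x).
\end{equation}
Fix an integer $L>jqM$. For valuations centered at the origin, \eqref{base} is unchanged if we replace $a_{j,i}$ and $\Delta_i$ by the ideals $(a_{j,i})+(x)^L$ and $(\Delta_i)+(x)^L$.

Take a log resolution in $\mathbb{A}^n_\Bbbk$ of the ideals $(a_j)+(x)^L$, $(\Delta)+(x)^L$ and $(x)$. It is defined over a finitely generated $\C$-subalgebra of $\Bbbk$. So for almost all $i$ it specializes to a log resolution of the corresponding ideals over $\C$, with the same multiplicities, discrepancies and incidences among the components. The existence of a divisorial solution of \eqref{base} depends only on these data. Indeed, replacing $v$ by the monomial valuation with the same values on the components preserves its values on the three ideals and does not increase $A_{dx}$.

Consequently there is a divisorial valuation $v$ of $\Bbbk[[x]]$, centered at the origin, with
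\[
\frac{v(a_j)}{jq}+A_{dx}(v)<v(\Delta).
\]
By the Newton polygon again, some extension $w$ of $v$ to a component of $R_\infty^\nu$ has $w(U)\le v(a_j)/j$. On this component $\eta\ne0$, and
\[
A_\eta(w)=\tfrac1qw(U)-w(\Delta)+A_{dx}(w)<0 .
\]
This contradicts Theorem \ref{qual}(ii) and proves Theorem \ref{main}. \qed

\section{Projective case}\label{global}

\begin{proof}[Proof of Theorem \ref{chow}]
We recall Mumford's criterion \cite[Section 2]{Mum77}. Let $X_0,\dots,X_N$ be coordinates with integer weights $\rho_l\ge0$. For $k\gg0$, let $W(k)$ be the codimension in $H^0(X,\cO_X(k))[t]$ of the $\C[t]$-span of the monomials of degree $k$ in the $t^{\rho_l}X_l$. Chow semistability implies
\[
\lim_{k\to\infty}\frac{(n+1)!\,W(k)}{k^{n+1}}\le\frac{(n+1)\deg X}{N+1}\sum_l\rho_l .
\]

Suppose that $p$ is a bad point with Seshadri constant greater than $s$. Take $J=\bigoplus J_jt^j$ from Theorem \ref{main}(i), and trivialize $\cO_X(1)$ near $p$. The linear forms whose germs lie in $J_j$ make up an increasing filtration. Choose coordinates adapted to it, and let $\rho_l$ be the least $j$ with $X_l\in J_j$. Then
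\[
\sum_l\rho_l\le\sum_j\ell(R/J_j)=\ell(R[t]/J).
\]
The monomials of degree $k$ in the $t^{\rho_l}X_l$ map into $J^k$, which contains $\m^{sk}$. On the blow-up of $p$, the pullback of $\cO_X(1)$ minus $s$ times the exceptional divisor is ample. By Serre vanishing, $H^0(X,\cO_X(k))\to R/\m^{sk}$ is surjective for $k\gg0$. Hence $W(k)\ge\ell(R[t]/J^k)$, and
\[
e(J)\le\frac{(n+1)\deg X}{N+1}\,\ell(R[t]/J)\le(1+\epsilon)\,(n+1)!\,\ell(R[t]/J).
\]
This contradicts the choice of $J$.
\end{proof}

\end{document}
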